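\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{{}^{*}\R}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform bounds on switchings]{Uniform bounds on the number of switchings\\ of tame nonsmooth differential systems\\ and of their regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sussmann's bound on the number of switchings of a piecewise analytic vector field requires every piece to extend analytically past its domain. We remove this hypothesis. For a family of vector fields and sets definable in any o-minimal structure, a trajectory meets a set in at most $N(1+\int L\,dt)$ intervals. Here $N$ depends only on the family, and $L$ is a Lipschitz constant of each component with respect to the \emph{other} variables. In its own variable a component may be arbitrarily stiff or discontinuous. We deduce a switching bound, independent of the smoothing parameter, for regularized Filippov systems without double tangencies in any dimension. We also obtain a uniform bound for strongly monotone differential variational inequalities over non-polyhedral cones.
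\end{abstract}

\maketitle

\section{Introduction}

A trajectory of a nonsmooth system may switch infinitely often in finite time. Fuller \cite{Fu} met this behavior in optimal control in 1960, and it is now called the Zeno phenomenon. Excluding it is a basic step in the study of systems with friction, relays or unilateral constraints. Event-driven simulation and the comparison of nearby trajectories call for more, namely a bound on the number of switchings that does not depend on the initial condition or on parameters.

Formally, let $\gamma:I\to\R^n$ solve $\dot x=X(t,x)$ and let $A\subset\R^{1+n}$. We want to bound the number of connected components of
\[
\CT(\gamma,A)=\{t\in I:\ (t,\gamma(t))\in A\}.
\]
Smoothness does not suffice, since every closed subset of $\R$ is the zero set of a $C^\infty$ function.

\subsection{Tame Vector Fields}
An expansion $\CR$ of the ordered field of real numbers is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals (see \cite{vdD}). The semialgebraic sets give the smallest example. Another one is $\R_{\rm an}$, which defines the restrictions of analytic functions to closed cubes. The structure $\R_{\rm an,exp}$, which also defines the exponential, is o-minimal as well \cite{DMM}.

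For analytic vector fields and subanalytic sets, a locally uniform bound follows from Gabrielov's theorem \cite{Ga}. For polynomial data, Novikov and Yakovenko \cite{NY} made it explicit. Sussmann \cite{Su} obtained a uniform bound for Lipschitz piecewise analytic vector fields whose pieces extend analytically past the closures of their strata. Non-Zeno theorems for complementarity and piecewise affine systems were proved in \cite{SP,CPS,PSh,TC}, and these also concern finitely many linear or analytic modes. The extension hypothesis already fails for the Euclidean norm, and for the projections onto the Lorentz and semidefinite cones, which occur in differential variational inequalities \cite{PSt}.

A different argument applies to scalar equations. There, Khovanskii's version of Rolle's theorem gives uniform bounds with neither analyticity nor a Lipschitz condition \cite{Kh,Sp}. It extends to triangular systems, but it does not allow feedback between the variables.

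\subsection{Regularization of Filippov Systems}
Let $X^\pm$ be vector fields on an open set $M\subset\R^n$, and let $h:M\to\R$ have $0$ as a regular value. The Filippov system \cite{Fi} equals $X^\pm$ where $\pm h>0$. On $\Sigma=h^{-1}(0)$ it allows any convex combination of $X^+$ and $X^-$ as velocity. We denote it by $Z_0$. Its Sotomayor--Teixeira regularization \cite{ST} is
\begin{equation}\label{reg}
Z_\e=\frac{1+\Phi(h/\e)}{2}X^++\frac{1-\Phi(h/\e)}{2}X^-,\qquad \e>0,
\end{equation}
where $\Phi:\R\to[-1,1]$ is a transition function. Near $\Sigma$ this is a slow-fast system. Fenichel theory \cite{Fe} describes it where the sliding is normally hyperbolic, while tangencies need a separate asymptotic analysis (see, for instance, \cite{BS}). The Lipschitz constant of $Z_\e$ is of order $1/\e$, so the switching bounds recalled above give no estimate uniform in $\e$.

\subsection{Main Goal}
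We ask whether Sussmann's bound holds for \emph{every} tame Lipschitz vector field, and whether it persists in singular limits such as \eqref{reg}. To our knowledge, uniform bounds were not known even for Lipschitz semialgebraic vector fields.

Theorem \ref{ta} answers the first question in every o-minimal structure. It needs the Lipschitz condition only off the diagonal, so it contains Khovanskii's scalar case too. This extra freedom leads to Theorem \ref{tb}, which answers the second question for \eqref{reg} away from double tangencies. Theorem \ref{tc} treats variational inequalities.

The proof borrows several classical ideas. The sign argument is that of Rolle and Khovanskii, applied to blown-up variables and up to an error controlled by the Lipschitz constant. Germs are compared as in a Hardy field \cite{Ro}, here in the o-minimal setting of \cite{DL}. Our two main cases mirror the distinction between extensions of a valued field that add a value and those generated by a pseudo-limit \cite{Ka}. The decomposition into graphs of bounded slope is in the spirit of \cite{Ku}. The main difficulty is that our fields of germs are not closed under differentiation along the trajectory.

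\subsection{Structure of the paper}
The results are stated in Section \ref{sec:main}. Section \ref{sec:prel} sets up an induction on the number of coordinates of a trajectory that are known not to oscillate. Sections \ref{sec:dom} and \ref{sec:graph} carry out the two cases of the inductive step and prove Theorem \ref{ta}. Theorems \ref{tb} and \ref{tc} are proved in Section \ref{sec:appl}. Section \ref{sec:ex} contains an application to fewnomials and examples showing that the hypotheses are needed.

\section{Main results}\label{sec:main}

Fix an o-minimal expansion $\CR$ of the real field. Definable means definable with parameters. We write $|\cdot|$ for the maximum norm and $B(x,\rho)$ for its closed balls.

\subsection{Switchings of definable families}
Let $P$ be a definable set of parameters. For $a\in P$, consider definable families of maps $X^a=(X_1^a,\ldots,X^a_n):\R^{1+n}\to\R^n$, of sets $A^a\subset\R^{1+n}$, and of \emph{finite} sets $E_i^a(t)\subset\R$, where $1\le i\le n$ and $t\in\R$. No continuity is assumed.

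\begin{definition}
An absolutely continuous curve $\gamma:I\to\R^n$ on a compact interval is a \emph{trajectory} of $X^a$ if, for almost every $t$ and every $i$,
\[
\gamma_i(t)\in E^a_i(t)\qquad\text{or}\qquad \gamma_i'(t)=X^a_i(t,\gamma(t)).
\]
\end{definition}

When the sets $E_i^a(t)$ are empty, these are the usual solutions. Nonempty sets allow a coordinate to stick at a discontinuity or at an obstacle. We assume that
\begin{itemize}
\item[\bf (A)] $L:I\to[0,\infty)$ is integrable and, for all $t\in I$ and all $i$,
\[
|X_i^a(t,x)-X_i^a(t,y)|\le L(t)\,|x-y|\qquad\text{whenever } x_i=y_i.
\]
\end{itemize}

\begin{mtheorem}\label{ta}
There is a constant $N$, depending only on the families $X$, $E$ and $A$, with the following property. For every $a\in P$, every trajectory $\gamma:I\to\R^n$ of $X^a$ and every $L$ satisfying {\bf (A)}, the set $\CT(\gamma,A^a)$ has at most
\[
N\Big(1+\int_I L(t)\,dt\Big)
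\]
connected components.
\end{mtheorem}

\begin{remark}\label{rem:box}
It suffices that $X^a$ be defined and satisfy {\bf (A)} on a compact box containing the trajectory. Indeed, composing with the coordinatewise projection onto the box preserves definability and {\bf (A)}, and the box can be included among the parameters. In particular, the theorem applies to every locally Lipschitz semialgebraic vector field on $\R^n$, uniformly over the trajectories in a compact set.
\end{remark}

\begin{remark}
The proof does not give an explicit value of $N$. It also does not show that the flow is definable in an o-minimal structure.
\end{remark}

\subsection{Regularized Filippov systems}
Let $n\ge2$, let $X^\pm$ and $h$ be real analytic, and let $Q\subset M$ be compact. Write $Xh=\langle\nabla h,X\rangle$ and assume that
\begin{itemize}
\item[\bf (B)] $X^+h$ and $X^-h$ have no common zero on $\Sigma\cap Q$.
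\end{itemize}
Thus either vector field may have contacts of any order with $\Sigma$, provided that the other one is transversal there.

\begin{mtheorem}\label{tb}
Assume {\bf (B)} and that $\CR$ expands $\R_{\rm an}$. Let $\Phi:\R\to[-1,1]$ be Lipschitz and definable, and let $(A^b)$ be a definable family of subsets of $\R^n$. Then there is $N$ such that, for all $\e\ge0$, all $b$ and every trajectory $\gamma:[0,T]\to Q$ of $Z_\e$, the set $\gamma^{-1}(A^b)$ has at most $N(1+T)$ connected components.
\end{mtheorem}

In particular, the number of visits to the band $|h|\le\e$ in a given time is bounded independently of $\e$. The function $\Phi$ need not be monotone. With $\CR=\R_{\rm an,exp}$ one covers the piecewise polynomial transition functions, $\tanh$, $\frac2\pi\arctan$, and the flat ones formed algebraically from $e^{-1/s}$.

\subsection{Differential variational inequalities}
Let $\mathcal C\subset\R^k$ be nonempty, closed, convex and definable. Consider
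\begin{equation}\label{dvi}
\dot x=f(t,x,\lambda),\qquad \lambda\in\mathcal C,\qquad \langle F(t,x,\lambda),\nu-\lambda\rangle\ge0\quad\text{for all }\nu\in\mathcal C,
\end{equation}
where the differential equation holds for almost every $t$ and the other conditions hold for every $t$.

\begin{mtheorem}\label{tc}
Let $f$ and $F$ be definable and Lipschitz in $(x,\lambda)$, uniformly in $t$. Let $F$ be strongly monotone in $\lambda$, uniformly in $(t,x)$. For each definable $A\subset\R^{1+n+k}$ there is $N$ such that, for every solution of \eqref{dvi} on $[0,T]$, the set $\{t:(t,x(t),\lambda(t))\in A\}$ has at most $N(1+T)$ connected components.
\end{mtheorem}

For example, if $\mathcal C$ is the cone of positive semidefinite matrices, the rank of $\lambda(t)$ changes $\CO(1+T)$ times, uniformly in the initial condition.

\section{Germs at a Cut and Preliminary Results}\label{sec:prel}

We use the following standard facts, valid in every o-minimal expansion of a real closed field \cite{vdD}.
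\begin{itemize}
\item Definable choice and $C^1$ cell decomposition hold, and definable functions of one variable are piecewise monotone.
\item The boundary of a definable set is nowhere dense, and $\dim(\overline S\setminus S)<\dim S$ for nonempty definable $S$.
\item The fibers of a nowhere dense definable set are nowhere dense, except over a nowhere dense subset of the base.
\end{itemize}
Moreover, elementary extensions of an o-minimal structure are o-minimal \cite{KPS}.

\begin{lemma}\label{lem:graphs}
In such a structure, a definable set of dimension $d\ge1$ is the union of a set of smaller dimension and finitely many graphs of definable $C^1$ maps. These maps are defined on open subsets of coordinate $d$-planes, and all their partial derivatives have absolute value at most $1$.
\end{lemma}

\begin{proof}
Up to smaller dimension, the set is a finite union of $C^1$ cells of dimension $d$. Partition each cell according to which Pl\"ucker coordinate of its tangent plane has the largest absolute value. On the relative interior of a part, the projection onto the corresponding coordinate plane is a local diffeomorphism, so it has finite fibers. A cell decomposition adapted to this projection gives the graphs. The bound is Cramer's rule.
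\end{proof}

\subsection{The cut}
It is enough to prove the following statement.
\begin{itemize}
\item[$(*)$] There is $N_0\ge1$ such that $\CT(\gamma,A^a)$ has at most $N_0$ components whenever $\int_IL\le1/N_0$.
\end{itemize}
Indeed, subdividing $I$ then gives Theorem \ref{ta} with $N=N_0^2$.

\emph{Until the end of Section \ref{sec:graph} we assume that $(*)$ is false.} Choose a counterexample for each $N_0\in\mathbb N$ and take their ultraproduct over a nonprincipal ultrafilter. In the ultrapower $\sR$ we obtain a parameter $a$, which we drop from the notation, an internal trajectory $\gamma$ on an interval $I_0$, and an internal function $L$ satisfying {\bf (A)}, such that
\begin{equation}\label{small}
\int_{I_0}L\,dt\quad\text{is infinitesimal.}
\end{equation}
The set $\CT=\CT(\gamma,A)$ is not a finite union of points and intervals. From now on, definable sets may have parameters in $\sR$, while \emph{real} and \emph{finite} keep their standard meaning. Calculus applies to internal functions by \L o\'s's theorem.

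Consider the Boolean algebra of finite unions $Y$ of points and intervals of $I_0$. The sets $Y$ for which $Y\cap\CT$ is again in this algebra form a proper ideal containing all points. Fix an ultrafilter $\CU$ of the algebra that is disjoint from this ideal. Every member of $\CU$ contains an open interval belonging to $\CU$.

A property of $t$ holds \emph{eventually} if it holds on an interval in $\CU$. It holds \emph{frequently} if its negation does not hold eventually. By construction,
\begin{equation}\label{osc}
(t,\gamma(t))\in A\ \text{ frequently,}\qquad\text{and}\qquad (t,\gamma(t))\notin A\ \text{ frequently.}
\end{equation}
Unless stated otherwise, relations between functions of $t$ are meant eventually, and almost everywhere if they involve derivatives along $\gamma$. We write $f=\CO(g)$ if $|f|\le C|g|$ for some real $C$, and $f=o(g)$ if $|f|\le c|g|$ for every real $c>0$. A function $W$ has the \emph{limit} $\theta\in\R$ if $W-\theta=o(1)$.

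\begin{lemma}\label{lem:band}
The following statements hold.
\begin{itemize}
\item[(a)] Suppose that $t\in Y_1$ frequently and $t\in Y_2$ frequently, where $Y_1,Y_2$ are internal. Then every interval $I\in\CU$ contains points $t_1<t_2<t_3$ with $t_1,t_3\in Y_1$ and $t_2\in Y_2$.
\item[(b)] Let $\alpha<\beta$ and $C$ be real, and let $W$ be internal and absolutely continuous on $[t_1,t_2]\subset I_0$. If $W'\le CL$ almost everywhere on $\{\alpha<W<\beta\}$, then we cannot have both $W(t_1)\le\alpha$ and $W(t_2)\ge\beta$.
\item[(c)] Let $W=\CO(1)$ be internal and eventually locally absolutely continuous. Suppose that every real interval has a real subinterval $(\alpha,\beta)$ such that either $W'\le\CO(L)$ on $\{\alpha<W<\beta\}$, or $-W'\le\CO(L)$ on that set. Then $W$ has a limit.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c$ and $d$ be the infimum and supremum of $Y_1\cap I$. The set $I\setminus[c,d]$ misses $Y_1$, so $(c,d)\in\CU$. Take $t_2\in Y_2\cap(c,d)$, and then $t_1$ and $t_3$.

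(b) Integrating the derivative of the truncation of $W$ to $[\alpha,\beta]$ would give $\beta-\alpha\le|C|\int_{I_0}L$, contrary to \eqref{small}.

(c) By (a), and by (b) applied to $\pm W$, there are no reals $\alpha<\beta$ such that $W\le\alpha$ frequently and $W\ge\beta$ frequently. Hence $\inf\{\beta\in\R: W<\beta\text{ eventually}\}$ is the limit of $W$.
\end{proof}

\subsection{Generic coordinates}
For $J\subset\{1,\ldots,n\}$ write $\gamma=(u,v)$, where $u=(\gamma_l)_{l\in J}$ and $v$ consists of the other $m=n-\#J$ coordinates. Call $J$ \emph{generic} if $(t,u(t))$ eventually avoids each nowhere dense definable set. The empty set is generic.

Let $J$ be generic. The continuous curve $(t,u(t))$ eventually avoids the boundary of any definable set. So it is eventually in the interior of that set or eventually in the interior of its complement. By \eqref{osc}, it follows that $m\ge1$.

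Let $K$ be the set of germs along $\CU$ of the functions $\f(t,u(t))$ with $\f$ definable. By the above dichotomy and definable choice, $K$ is an elementary extension of $\sR$, and \emph{a formula holds for elements of $K$ if and only if it holds eventually for their values}. Thus a $K$-definable set is the germ of a family of fibers $S(t)=S_{(t,u(t))}$ of a definable set. We use the same letter for a germ and for a definable function $\f(t,x)$ representing it. Again by \eqref{osc},
\begin{equation}\label{notin}
v\neq g\ \text{ frequently, for every } g\in K^m.
\end{equation}

Every definable function is eventually $C^1$ near $(t,u(t))$, and two representatives of a germ eventually agree near that point. Hence the partial derivatives $\p_t\f$ and $\p_l\f$, $l\in J$, are well defined elements of $K$. Call $\f\in K$ \emph{admissible} if $\p_l\f=\CO(1)$ for all $l\in J$. Nothing is required of $\p_t\f$.

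Let $g\in K^m$ have admissible components and put $w=v-g$. For $\f\in K$, $i\notin J$ and $s\in K$, define
\[
D\f=\p_t\f+\sum_{l\in J}\p_l\f\cdot X_l(t,u,g),\qquad k_i(s)=X_i(t,u,g+se_i)-Dg_i,
\]
where $e_i$ is the $i$th unit vector. Then $D\f\in K$, and the function $k_i$ is $K$-definable. For $l\in J$, genericity gives $u_l\notin E_l(t)$, so {\bf (A)} yields $u_l'=X_l(t,u,g)+\CO(L|w|)$. The chain rule and a second use of {\bf (A)} now give
\begin{align}
\f'&=D\f+\CO(L|w|)&&\text{for admissible }\f,\label{dphi}\\
w_i'&=k_i(w_i)+\CO(L|w|)&&\text{wherever } g_i+w_i\notin E_i(t).\label{dw}
\end{align}
So the components of $w$ satisfy decoupled scalar equations over $K$, up to a small error. The next lemma exploits this in the blown-up variables $w_i/\rho$.

\begin{lemma}\label{lem:limit}
Let $J$ be generic, and let $g\in K^m$ and $\rho\in K_{>0}$ be admissible. If $v-g=\CO(\rho)$, then $(v-g)/\rho$ has a limit in $\R^m$.
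\end{lemma}

\begin{proof}
Put $W=w_i/\rho$. By \eqref{dphi} and \eqref{dw}, wherever $g_i+W\rho\notin E_i(t)$,
\[
W'=\frac{k_i(W\rho)-W\,D\rho}{\rho}+\CO(L).
\]
Since $K$ is o-minimal, every real interval has a subinterval $[\alpha,\beta]\subset K$ with real endpoints on which $c\mapsto k_i(c\rho)-cD\rho$ has constant sign and $g_i+c\rho\notin E_i(t)$. This is a first order statement, so it holds eventually for the values. Apply Lemma \ref{lem:band}(c).
\end{proof}

\subsection{Approximations}
Our induction runs over the following objects.

\begin{definition}\label{def:app}
A pair $(J,g^0)$ is an \emph{approximation} if
\begin{itemize}
\item[(i)] $J$ is generic and $g^0\in K^m$ is admissible;
\item[(ii)] with $r=|v-g^0|$, each definable set that eventually contains $(t,u)$ also eventually contains $\{t\}\times B(u,Cr)$, for every real $C>0$.
\end{itemize}
\end{definition}

The pair $(\emptyset,0)$ is an approximation. We fix an approximation $(J,g^0)$.

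\begin{lemma}\label{lem:adm}
If $\f\in K$ and $|\f|\le Cr$ frequently for some real $C>0$, then $|\p_l\f|\le1$ for all $l\in J$.
\end{lemma}

\begin{proof}
We may assume that $\f>0$. Suppose that $\sigma\p_l\f>1$ with $\sigma=\pm1$. By (ii), the function $\f$ is $C^1$ and satisfies both inequalities on $\{t\}\times B(u,Cr)$. Therefore $\f(t,u)\ge\f(t,u-\sigma Cre_l)+Cr>Cr$ eventually, a contradiction.
\end{proof}

Call $g\in K^m$ \emph{close} if $|v-g|\le r$. Lemma \ref{lem:adm}, applied to $g-g^0$, gives a real constant $C_1\ge1$ such that
\begin{equation}\label{C1}
|\p_lg|\le C_1\qquad\text{for every close $g$ and every } l\in J.
\end{equation}
Call a close $g$ \emph{measured} if there is $\rho\in K_{>0}$ such that $|v-g|\le\rho$ and $v-g$ is not $o(\rho)$. The next two sections enlarge $J$ according to whether or not every close element is measured.

\section{Extension along a Dominant Coordinate}\label{sec:dom}

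This section proves the following result.

\begin{proposition}\label{prop:dom}
If some close $g$ is not measured, then there is an approximation $(J',g')$ with $J'\supsetneq J$.
\end{proposition}

Fix such a $g$, put $w=v-g$, and let
\[
\Delta=\{\rho\in K_{>0}:\ |w|\le\rho\},\qquad \Gamma=K_{\ge0}\setminus\Delta.
\]
The set $\Delta$ is nonempty, because $v$ is bounded by an element of $\sR$. By assumption, $w=o(\rho)$ for all $\rho\in\Delta$. Hence $\Delta$ and $\Gamma$ are invariant under multiplication by positive reals. A nonzero $\f\in\Gamma$ satisfies $\f<|w|\le r$ frequently, so $|\p_l\f|\le1$ by Lemma \ref{lem:adm}. Every $K$-definable subset of $K$ contains or misses an interval $(\f,\rho)$ with $\f\in\Gamma$ and $\rho\in\Delta$.

\subsection{Ordering of the growth rates}
For each of the $2m$ pairs $p=(i,\sigma)$, with $i\notin J$ and $\sigma=\pm1$, put
\[
z_p=\sigma w_i,\qquad R_p(s)=\sigma k_i(\sigma s)/s\quad(s>0).
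\]
Call $s$ \emph{exceptional} for $p$ if $g_i+\sigma s\in E_i(t)$.

\begin{lemma}\label{lem:order}
One can number the pairs $1,\ldots,2m$ and choose real intervals $[c_pe^{-\eta},c_p]\subset[1,2]$ with $\eta>0$, as well as $\f_0\in\Gamma$ and $\rho_0\in\Delta$, so that the following holds. For all $s\in(\f_0,\rho_0)$ and all $a_p\in K$ with $c_pe^{-\eta}\le a_p\le c_p$, the number $a_ps$ is not exceptional for $p$, the sign of $R_p(a_ps)$ depends only on $p$, and
\begin{equation}\label{order}
R_1(a_1s)\le R_2(a_2s)\le\cdots\le R_{2m}(a_{2m}s).
\end{equation}
\end{lemma}

\begin{proof}
In an elementary extension of $K$, take $s^*$ with $\Gamma<s^*<\Delta$. All the numbers $as^*$ with $1\le a\le2$ lie in this same cut of $K$. So they are not exceptional, and $R_p$ has the same sign at all of them.

Each function $a\mapsto R_p(as^*)$ is monotone on some subinterval of $[1,2]$ with real endpoints. Given two indices, compare the values at the two midpoints and keep a suitable half of each interval. Then all values of one function are at most all values of the other. Do this for every two indices. Since a tournament has a Hamiltonian path, some numbering gives \eqref{order} at $s^*$. Shrink the intervals to a common logarithmic length $\eta$. The properties obtained form a $K$-definable condition on $s^*$, so they hold on an interval $(\f_0,\rho_0)$.
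\end{proof}

Define the following functions of $t$, with $\ell_p=-\infty$ where $z_p\le0$:
\[
s=\max_p\frac{z_p}{c_p},\qquad \ell_p=\log\frac{z_p}{c_p},\qquad \mu_q=\max_{p\ge q}\ell_p.
\]
Then $|w|/2\le s\le|w|<\rho_0$ and $\mu_1=\log s$. Let $\Omega=\{t: s>\f_0\}$. At a time in $\Omega$, call $p$ \emph{active} if $\ell_p>\mu_1-\eta$. In that case $z_p=a_ps$ with $a_p$ as in Lemma \ref{lem:order}, so \eqref{dw} gives
\begin{equation}\label{active}
\ell_p'=R_p(z_p)+\CO(L)\qquad\text{wherever $p$ is active.}
\end{equation}

The function $f_q=\min(\mu_1-\mu_q,\eta)$ is locally absolutely continuous on $\Omega$. Its derivative vanishes almost everywhere on the set where $f_q\in\{0,\eta\}$. Where $0<f_q<\eta$, we have $f_q=\ell_p-\ell_{p'}$ for active indices $p<q\le p'$. By \eqref{order} and \eqref{active},
\begin{equation}\label{gap}
f_q'\le\CO(L)\qquad\text{on }\Omega.
\end{equation}

\subsection{The size of the remainder}

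\begin{lemma}\label{lem:size}
For every $\f\in\Gamma$ we have $s>\f$ eventually.
\end{lemma}

\begin{proof}
First suppose that $\Gamma\ne\{0\}$. Then $\Gamma$ has no largest element, and we may assume that $\f>\f_0$. By o-minimality, there is a real $b>0$ such that, for each $p$, the sign of $R_p(a\f)-D\f/\f$ is constant for $e^{b-1}\le a\le e^{b+4}$. By \eqref{order} at the point $e^b\f$, this sign is positive exactly for $p\ge q$, for some $q\le 2m+1$.

Suppose that $s\le\f$ frequently. Since $2e^{b+3}\f\in\Gamma$, we also have $s\ge e^{b+3}\f$ frequently. Fix an interval in $\CU$ on which all the eventual statements used here hold. By Lemma \ref{lem:band}(a) and continuity, it contains $t_1<t_2<t_3$ such that $V=\log(s/\f)$ satisfies
\begin{equation}\label{exc}
V(t_1)=V(t_3)=0,\qquad V(t_2)\ge b+3,\qquad V\ge0\ \text{ on }[t_1,t_3].
\end{equation}
In particular, $[t_1,t_3]\subset\Omega$.

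Where $b\le V\le b+3$, we have $w=\CO(\f)$, and $e^{b-1}\le z_p/\f\le e^{b+4}$ for active $p$. There, \eqref{dphi} and \eqref{active} give, for active $p$,
\begin{equation}\label{signs}
(\ell_p-\log\f)'\le\CO(L)\ \text{ if }p<q,\qquad -(\ell_p-\log\f)'\le\CO(L)\ \text{ if }p\ge q.
\end{equation}
The function $V$ crosses $[b,b+3]$ upwards on $[t_1,t_2]$. By Lemma \ref{lem:band}(b), the maximum $\mu_1$ must be attained by an index $p\ge q$ at some time $t^*\in[t_1,t_2]$. Thus $q\le2m$ and $f_q(t^*)=0$. By \eqref{gap} and \eqref{small}, $f_q$ is infinitesimal on $[t^*,t_3]$.

Consequently, $V_q=\mu_q-\log\f$ is infinitely close to $V$ on $[t_2,t_3]$, and it crosses $[b+1,b+2]$ downwards. In this band, \eqref{signs} gives $-V_q'\le\CO(L)$. This contradicts Lemma \ref{lem:band}(b).

Now suppose that $\Gamma=\{0\}$, so $\f_0=0$, and that $s=0$ frequently. By \eqref{notin}, $s>0$ frequently. As before, there are $t_1<t_2<t_3$ with $s(t_1)=s(t_3)=0<s(t_2)$. Take $b=1$ and replace $\f$ by the constant $e^{-4}s(t_2)$. After shrinking $[t_1,t_3]$, we have \eqref{exc}. Since $\f'=0$, the constant signs of the $R_p$ in Lemma \ref{lem:order} give \eqref{signs} for some $q$. The same contradiction follows.
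\end{proof}

\subsection{Proof of Proposition \ref{prop:dom}}
By Lemma \ref{lem:size}, inequality \eqref{gap} holds eventually. So each $f_q$ has a limit, by Lemma \ref{lem:band}(c). Since $f_1=0$, there is a largest index $q=(i,\sigma)$ for which the limit is $0$. By maximality, $\mu_q=\ell_q$ eventually. Hence $z=z_q=\sigma(v_i-g_i)$ satisfies
\begin{equation}\label{z}
z\le|w|\le3z,\qquad \f=o(z)\ \text{ for }\f\in\Gamma,\qquad 0<z=o(\rho)\ \text{ for }\rho\in\Delta.
\end{equation}

In particular, $v_i$ eventually differs from each element of $K$. A nowhere dense definable set in the variables $(t,u,v_i)$ has a finite fiber over $K$. Therefore $J'=J\cup\{i\}$ is generic. Both $z$ and the $g_j$ are admissible for $J'$. By Lemma \ref{lem:limit} for $J'$, the ratio $w_j/z$ has a limit $\theta_j$ for each $j\notin J'$. Put $g'_j=g_j+\theta_jz$. Then $g'$ is admissible for $J'$, and its error $r'=\max_{j\notin J'}|v_j-g_j'|$ is $o(z)$.

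It remains to check (ii). Let $Y$ be a definable set that eventually contains $(t,u,v_i)$. On its fibers over $(t,x)$ use the coordinate $\zeta=\sigma(y-g_i(t,x))$. By \eqref{z}, its fiber over $K$ contains an interval $\f<\zeta<\rho$ with $\f\in\Gamma$ and $\rho\in\Delta$. By (ii) for $(J,g^0)$, the following hold on $\{t\}\times B(u,4r)$:
\begin{itemize}
\item the fiber of $Y$ over $(t,x)$ contains the interval $\f(t,x)<\zeta<\rho(t,x)$;
\item $g_i$, $\f$ and $\rho$ are $C^1$, with $\rho>0$, $|\p_lg_i|\le C_1$ and $|\p_l\f|\le1$;
\item either all $|\p_l\rho|\le1$, or one fixed $\p_l\rho$ has constant sign and absolute value greater than $1$.
\end{itemize}

Let $c=1/(8nC_1)$, and suppose that $|x-u|\le cz$ and $|y-v_i|\le cz$. Recall that $z\le r$. Then $z/2\le\zeta\le2z$ and $\f(t,x)<z/2$. In the first alternative above, $\rho(t,x)>2z$ by \eqref{z}. In the second, moving a distance $3r$ from $x$ in the direction $\pm e_l$ shows that $\rho(t,x)>3r\ge 3z$. Thus $Y$ contains $\{t\}\times B((u,v_i),cz)$. Since $r'=o(z)$, condition (ii) follows. \qed

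\section{Extension along a Lipschitz Graph}\label{sec:graph}

We turn to the complementary case.

\begin{proposition}\label{prop:graph}
If every close $g$ is measured, then there is an approximation $(J',g')$ with $J'\supsetneq J$.
\end{proposition}

Assume that every close element is measured. Let $g$ be close, with $\rho$ as in the definition of measured. Then $\rho\le Cr$ frequently for some real $C$, so $\rho$ is admissible by Lemma \ref{lem:adm}. By Lemma \ref{lem:limit}, $(v-g)/\rho$ has a limit $\theta$, and $\theta\ne0$. Put $\rho_g=|\theta|\rho$. Using Lemma \ref{lem:adm} once more, we get
\begin{equation}\label{rhog}
|v-g|=(1+o(1))\rho_g,\qquad \rho_g\le2r,\qquad |\p_l\rho_g|\le1.
\end{equation}
The element $\tilde g=g+\theta\rho$ is also close, and $\rho_{\tilde g}=o(\rho_g)$.

We say that a statement holds \emph{for all fine $g$} if there is a close $g^*$ such that it holds for every close $g$ with $\rho_g=o(\rho_{g^*})$. We have just seen that such $g$ exist. Since $K$ is ordered, finitely many statements of this kind can be combined.

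\subsection{Construction of the graph}
Call a $K$-definable set $S\subset K^m$ \emph{near} if $\dist(v(t),S(t))=o(\rho_g)$ for every close $g$.

Suppose that $S$ is nonempty and not near. Then $\dist(v,S)\ge c\rho_{g^*}$ frequently, for some close $g^*$ and some real $c>0$. If $\rho_g=o(\rho_{g^*})$, then $\dist(g,S)\ge c\rho_{g^*}/2$ frequently. Both sides belong to $K$, so this holds eventually. Hence $\dist(v,S)\ge c\rho_{g^*}/3$ eventually, and
\begin{equation}\label{far}
\rho_g=o(\dist(g,S))\qquad\text{for all fine }g.
\end{equation}
In particular, a finite union is near only if one of its members is near.

The set $K^m$ is near. No point $y\in K^m$ is near, because it would be close and would satisfy $v-y=o(\rho_y)$. So the least dimension $d$ of a near set is at least $1$. By Lemma \ref{lem:graphs}, there is a near set
\[
S=\{(y,G(y)):\ y\in U\}.
\]
Here $U$ is open in the plane spanned by a set $\Lambda$ of $d$ of the coordinates of $v$, and $G$ is a $K$-definable $C^1$ map whose partial derivatives are bounded by $1$. If $d=m$, then $G$ has no components.

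\begin{lemma}\label{lem:lift}
Let $Z\subset K^\Lambda$ be $K$-definable and nowhere dense. For all fine $g$ and all $y\in B(g_\Lambda,4\rho_g)$,
\[
y\in U\setminus Z\qquad\text{and}\qquad |(y,G(y))-g|\le8n\rho_g.
\]
\end{lemma}

\begin{proof}
Let $S'$ be the union of $\overline S\setminus S$ and the part of $S$ lying over $Z$. It has dimension less than $d$, so it is not near. By \eqref{far}, it misses $B(g,8n\rho_g)$ for all fine $g$. Since $S$ is near, it has a point $(y_0,G(y_0))$ within $2\rho_g$ of $g$.

Lift the segment from $y_0$ to $y$ to the graph $S$, for as long as it stays in $U$. The segment has length at most $6\rho_g$, so the lift stays in $B(g,8n\rho_g)$. At a first exit from $U$, the lift would converge to a point of $\overline S\setminus S$ in this ball, which is impossible. So the whole segment lifts, and its endpoint is not in $S'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:graph}}
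Put $J'=J\cup\Lambda$. A nowhere dense definable set in the variables $(t,u,v_\Lambda)$ has a nowhere dense fiber $Z$ over $K$. Since $|v_\Lambda-g_\Lambda|\le2\rho_g$, Lemma \ref{lem:lift} shows that $v_\Lambda(t)\notin Z(t)$ eventually. Thus $J'$ is generic.

Represent $G$ by a definable map $G(t,x,y)$, and let $g'=G(t,u,v_\Lambda)$. By Lemma \ref{lem:lift}, the error $r'=|v-(v_\Lambda,g')|$ is at most $(8n+2)\rho_g$ for all fine $g$. Hence
\begin{equation}\label{rprime}
r'=o(\rho_g)\qquad\text{for every close }g.
\end{equation}

Let $Y$ be a definable set that eventually contains $(t,u,v_\Lambda)$. Apply Lemma \ref{lem:lift} to the boundary of its fiber over $K$, fix a fine $g$, and write $\rho=\rho_g$. The ball $B(g_\Lambda,4\rho)$ misses that boundary and contains $v_\Lambda$, so it lies in the fiber. By (ii) for $(J,g^0)$ and $\rho\le2r$, these facts persist for $x\in B(u,\rho)$. That is, for such $x$, the functions $g$ and $\rho$ are $C^1$ with the derivative bounds in \eqref{C1} and \eqref{rhog}, and
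\[
|y-g_\Lambda(t,x)|\le4\rho(t,x)\ \Longrightarrow\ (t,x,y)\in Y\ \text{ and }\ |(y,G(t,x,y))-g(t,x)|\le8n\rho(t,x).
\]

Let $c=1/(8nC_1)$. For $|x-u|\le c\rho$, both $g(t,x)$ and $\rho(t,x)$ differ from their values at $(t,u)$ by at most $\rho/8$. It follows that
\begin{equation}\label{room}
(x,y)\in B((u,v_\Lambda),c\rho)\ \Longrightarrow\ (t,x,y)\in Y\ \text{ and }\ |(y,G(t,x,y))-g(t,u)|\le10n\rho.
\end{equation}
Together with \eqref{rprime}, this proves (ii) for $(J',g')$.

Finally, suppose that a partial derivative of a component of $G$, in one of the variables $(x,y)$, eventually has absolute value greater than $10n/c$ at $(t,u,v_\Lambda)$. Let $Y$ be the set where $G$ is $C^1$ and this derivative satisfies the same inequality with the same sign. By the first part of \eqref{room}, that component varies by more than $20n\rho$ on the ball. This contradicts the second part. Therefore $g'$ is admissible. \qed

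\subsection{Proof of Theorem \ref{ta}}
If $(*)$ is false, then $(\emptyset,0)$ is an approximation. Choose an approximation $(J,g^0)$ with $\#J$ maximal. One of Propositions \ref{prop:dom} and \ref{prop:graph} applies to it and contradicts maximality. Hence $(*)$ holds, and Theorem \ref{ta} follows. \qed

\section{Regularizations and Variational Inequalities}\label{sec:appl}

\subsection{Proof of Theorem \ref{tb}}
Put $Y=X^+-X^-$. Then $Z_\e=X^-+\chi_\e(h)Y$, where $\chi_\e(s)=(1+\Phi(s/\e))/2\in[0,1]$. Let $\chi_0$ be the indicator function of $(0,\infty)$. Around each point $p\in Q$ we choose an analytic chart, defined on a neighborhood of a closed cube. On the cube, the data form a definable family with parameters $(\e,b)$. There are three cases, and in each we use Remark \ref{rem:box}.

First, suppose that $p\notin\Sigma$, and take a cube that misses $\Sigma$. The function $\Phi$ is bounded, and $\Phi$ and $\Phi'$ are monotone near $\pm\infty$. Hence $s\Phi'(s)\to0$ as $s\to\pm\infty$. Since $\Phi$ is Lipschitz, $s\Phi'(s)$ is bounded. So $Z_\e$ is Lipschitz on the cube, uniformly in $\e\ge0$, and Theorem \ref{ta} applies.

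Second, suppose that $p\in\Sigma$ and $Yh(p)\ne0$. Take $x_1=h$, and let $x_2,\ldots,x_n$ be independent analytic first integrals of $Y$ near $p$. The system becomes
\[
\dot x_1=X_1^-(x)+\chi_\e(x_1)Y_1(x),\qquad \dot x_j=X_j^-(x)\quad(j\ge2).
\]
It satisfies {\bf (A)} with a constant $L$ independent of $\e$. For $\e=0$, a Filippov solution is a trajectory with $E_1=\{0\}$. So Theorem \ref{ta} applies.

Finally, suppose that $p\in\Sigma$ and $Yh(p)=0$. By {\bf (B)}, $X^+h$ and $X^-h$ are nonzero and have the same sign on a small cube. Take $x_1=h$ and use it as the independent variable. The equations
\[
\frac{dx_j}{dx_1}=\frac{X_j^-(x)+\chi_\e(x_1)Y_j(x)}{X_1^-(x)+\chi_\e(x_1)Y_1(x)}\qquad(j\ge2)
\]
are Lipschitz in $(x_2,\ldots,x_n)$, uniformly in $\e\ge0$. A monotone change of time preserves the number of components, so Theorem \ref{ta} applies again.

Finitely many of these open cubes cover $Q$, and the speed of $Z_\e$ on $Q$ is bounded independently of $\e$. Hence there is $\delta>0$ such that every arc of trajectory of duration at most $\delta$ lies in one cube. Adding the bounds over at most $1+T/\delta$ arcs completes the proof. \qed

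\subsection{Proof of Theorem \ref{tc}}
A variational inequality with a continuous strongly monotone map on a nonempty closed convex set has exactly one solution \cite[Theorem 2.3.3]{FP}. Thus \eqref{dvi} determines $\lambda=\Psi(t,x)$, and $\Psi$ is definable. Let $\lambda=\Psi(t,x)$ and $\tilde\lambda=\Psi(t,\tilde x)$, and let $\kappa>0$ be the monotonicity constant. Adding the two variational inequalities gives
\[
\kappa\|\lambda-\tilde\lambda\|_2^2\le\langle F(t,x,\lambda)-F(t,x,\tilde\lambda),\lambda-\tilde\lambda\rangle\le\langle F(t,\tilde x,\tilde\lambda)-F(t,x,\tilde\lambda),\lambda-\tilde\lambda\rangle.
\]
So $\Psi$ is Lipschitz in $x$, uniformly in $t$. Apply Theorem \ref{ta} to the vector field $f(t,x,\Psi(t,x))$ and the set $\{(t,x):(t,x,\Psi(t,x))\in A\}$. \qed

\section{Examples}\label{sec:ex}

\subsection{Fewnomial vector fields}
A \emph{$k$-nomial} is a real linear combination of at most $k$ monomials $x^\alpha$, $\alpha\in\R^n$, on the positive orthant. The following bound does not involve the degrees or the diagonal of the Jacobian matrix.

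\begin{proposition}
There is $N(n,k)$ with the following property. Let $X_1,\ldots,X_n$ and $H$ be $k$-nomials, and suppose that $\sum_{j\ne i}|\p_jX_i|\le L$ for all $i$ on a compact box in the positive orthant. A trajectory of $X$ of duration $T$ in this box either lies in $\{H=0\}$ or meets it at most $N(n,k)(1+LT)$ times.
\end{proposition}

\begin{proof}
With the coefficients, the exponents and the box as parameters, the data form one family definable in $\R_{\rm an,exp}$. Apply Theorem \ref{ta} and Remark \ref{rem:box}. Since $H\circ\gamma$ is analytic, it either vanishes identically or has isolated zeros.
\end{proof}

\subsection{Necessity of the hypotheses}
Identify $\R^2$ with $\mathbb C$ and let $A$ be the real axis. The rotation $\dot z=iLz$ shows that the linear growth in Theorem \ref{ta} is optimal.

Hypothesis {\bf (A)} cannot be weakened to a log-Lipschitz condition. The vector field $\dot z=iz\log(1/|z|)$ near $0$ is definable and has unique solutions. Its angular velocity is unbounded, so there is no uniform bound.

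Under a H\"older condition even finiteness fails. For rational $\alpha\in(0,1)$, the vector field $\dot z=(i-1)|z|^{-\alpha}z$ is semialgebraic and H\"older continuous with exponent $1-\alpha$. Its solutions reach the origin in finite time, with $\arg z=-\log|z|+\text{const}$. They therefore cross $A$ infinitely often.

Finally, hypothesis {\bf (B)} cannot be dropped. Take $X^\pm(x,y)=(\mp1,x)$ and $h(x,y)=y$, and let $\Phi(s)=s$ on $[-1,1]$. Near the origin, the regularized system is $\dot x=-y/\e$, $\dot y=x$. Its orbits have period $2\pi\sqrt\e$, so the number of crossings of $\Sigma$ in unit time is unbounded as $\e\to0$.

\begin{thebibliography}{99}

\bibitem{BS} C. Bonet-Rev\'es and T. M-Seara. Regularization of sliding global bifurcations derived from the local fold singularity of Filippov systems. \emph{Discrete Contin. Dyn. Syst.}, 36:3545--3601, 2016.

\bibitem{CPS} M. K. Camlibel, J.-S. Pang, and J. Shen. Conewise linear systems: non-Zenoness and observability. \emph{SIAM J. Control Optim.}, 45:1769--1800, 2006.

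\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{DL} L. van den Dries and A. H. Lewenberg. $T$-convexity and tame extensions. \emph{J. Symbolic Logic}, 60:74--102, 1995.

\bibitem{DMM} L. van den Dries, A. Macintyre, and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.}, 140:183--205, 1994.

\bibitem{FP} F. Facchinei and J.-S. Pang. \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}, Vol. I. Springer, 2003.

\bibitem{Fe} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

\bibitem{Fi} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Fu} A. T. Fuller. Relay control systems optimized for various performance criteria. In \emph{Proc. First IFAC Congress}, Moscow, 1960.

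\bibitem{Ga} A. M. Gabrielov. Projections of semi-analytic sets. \emph{Funct. Anal. Appl.}, 2:282--291, 1968.

\bibitem{Ka} I. Kaplansky. Maximal fields with valuations. \emph{Duke Math. J.}, 9:303--321, 1942.

\bibitem{Kh} A. G. Khovanskii. \emph{Fewnomials}. American Mathematical Society, 1991.

\bibitem{KPS} J. F. Knight, A. Pillay, and C. Steinhorn. Definable sets in ordered structures. II. \emph{Trans. Amer. Math. Soc.}, 295:593--605, 1986.

\bibitem{Ku} K. Kurdyka. On a subanalytic stratification satisfying a Whitney property with exponent 1. In \emph{Real Algebraic Geometry}, Lecture Notes in Math. 1524, 316--322. Springer, 1992.

\bibitem{NY} D. Novikov and S. Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier}, 49:563--609, 1999.

\bibitem{PSh} J.-S. Pang and J. Shen. Strongly regular differential variational systems. \emph{IEEE Trans. Automat. Control}, 52:242--255, 2007.

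\bibitem{PSt} J.-S. Pang and D. E. Stewart. Differential variational inequalities. \emph{Math. Program.}, 113:345--424, 2008.

\bibitem{Ro} M. Rosenlicht. Hardy fields. \emph{J. Math. Anal. Appl.}, 93:297--311, 1983.

\bibitem{SP} J. Shen and J.-S. Pang. Linear complementarity systems: Zeno states. \emph{SIAM J. Control Optim.}, 44:1040--1066, 2005.

\bibitem{ST} J. Sotomayor and M. A. Teixeira. Regularization of discontinuous vector fields. In \emph{International Conference on Differential Equations (Lisboa, 1995)}, 207--223. World Scientific, 1998.

\bibitem{Sp} P. Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.}, 508:189--211, 1999.

\bibitem{Su} H. J. Sussmann. Bounds on the number of switchings for trajectories of piecewise analytic vector fields. \emph{J. Differential Equations}, 43:399--418, 1982.

\bibitem{TC} L. Q. Thuan and M. K. Camlibel. Continuous piecewise affine dynamical systems do not exhibit Zeno behavior. \emph{IEEE Trans. Automat. Control}, 56:1932--1936, 2011.

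\end{thebibliography}

\end{document}
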